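\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,epigraph}
\newtheorem*{theoremenonum}{Theorem}
\newtheorem{theoremeA}{Theorem}
\renewcommand{\thetheoremeA}{\Alph{theoremeA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathrm{D}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{The Duflo problem for closed embeddings and the class of a quantized cycle}
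\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\epigraph{Et qui n'est, chaque fois, ni tout \`a fait la m\^eme\\ Ni tout \`a fait une autre\dots}{Paul Verlaine -- \textit{Po\`emes saturniens}}

\begin{abstract}
The geometric Duflo isomorphism does not extend to closed embeddings. For fixed loci of involutions, we prove that it holds in dimension at most three and in codimension one, and that it can fail in every other dimension and codimension. We also compute Kashiwara's cycle class of an arbitrary submanifold with split normal sequence.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hochschild--Kostant--Rosenberg (HKR) isomorphism does not respect products. Kontsevich \cite{Ko} found the correction, and a complete proof of his statement was given by Calaque and Van den Bergh \cite{CV}:

\begin{theoremenonum}
Let $X$ be a smooth variety over a field of characteristic zero. Twisted by the square root of the Todd class, the HKR map is an isomorphism of graded algebras
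\[
\HH^*(X,\Lambda T_X)\simeq \Ext^*_{X\times X}(\cO_\Delta,\cO_\Delta).
\]
\end{theoremenonum}

This is the geometric counterpart of Duflo's theorem on the centre of an enveloping algebra. It is natural to replace the diagonal by an arbitrary closed embedding $i\colon X\hookrightarrow Y$ of smooth varieties, with normal bundle $N$. Grivaux presents this extension as an open problem, and as the first motivation for his study of derived self-intersections \cite[\S 1]{Gr15}. The additive part is well understood:

\begin{theoremeA}[\cite{AC}]
The object $\mathbb{L}i^*i_*\cO_X$ is formal if and only if $N$ extends to a vector bundle on the first formal neighbourhood of $X$ in $Y$.
\end{theoremeA}

The condition holds when the normal sequence splits. A subvariety endowed with such a splitting is called a \emph{quantized cycle} \cite{Gr14}. For any line bundle $L$ on a quantized cycle, the Yoneda algebra
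\[
E_L=\Ext^*_Y(i_*L,i_*L)
\]
is a filtered deformation of $G=\HH^*(X,\Lambda N)$, in which $\HH^q(X,\Lambda^pN)$ has degree $p+q$. Commutators in $E_L$ induce a Poisson bracket on $G$.

In the Lie dictionary of \cite{Kap,Ma,CCT}, the embedding corresponds to a homogeneous space. The algebra $E_L$ corresponds to invariant differential operators, and $G$ to invariant symbols. A square root $L$ of $\det N$ corresponds to half-densities. Transposing Duflo's conjecture on homogeneous spaces \cite{Du86} gives the following question.

\medskip
\noindent\textbf{The Duflo problem.} \emph{If $L^2\simeq\det N$, is the centre of $E_L$ isomorphic to the Poisson centre of $G$?}
\medskip

The most favourable embeddings are the fixed loci of involutions, which play the role of symmetric spaces. The diagonal is one of them. Our main result shows that the answer is already negative in this class, and determines where it starts to fail.

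\begin{theorem}\label{T1}
Let $Y$ be a smooth complex projective variety and $X$ a connected component of the fixed locus of an involution, of dimension $d$ and codimension $c$. Let $L$ be a line bundle on $X$ such that $L^2\simeq\det N$.
\begin{enumerate}
\item[(i)] The algebra $E_L$ is graded commutative.
\item[(ii)] If $d\le 3$ or $c\le1$, the graded algebras $E_L$ and $G$ are isomorphic.
\item[(iii)] For every $d\ge4$ and $c\ge2$, there is an example, with $L$ and $\det N$ trivial, in which the graded algebras $E_L$ and $G$ are not isomorphic. For $(d,c)=(4,2)$, one can take for $Y$ a generalized Kummer sixfold.
\end{enumerate}
\end{theorem}

By (i), the centre and the Poisson centre are the whole algebras. Thus (iii) excludes every isomorphism of graded algebras between them, and not only those given by characteristic classes. In the Kummer example $K_X$, $K_Y$ and $\det N$ are all trivial, so no other convention for densities can repair the statement.

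The obstruction is the top component of a class that goes back to Kashiwara (\textit{see} \cite[Chap.~5]{KS}). Comparing the HKR isomorphism with its dual produces the \emph{quantized cycle class}
\[
q\in\bigoplus_p\HH^p(X,\Lambda^pN^\vee),
\]
defined for all quantized cycles in \cite{Gr14}. Kashiwara conjectured that for the diagonal it is the Todd class, and this was proved in \cite{Ra,Gr12}. Beyond the diagonal, the best result we know concerns \emph{tame} cycles. These are the cycles for which the extension of $N$ to the first formal neighbourhood, given by the splitting, extends further to the second one.

\begin{theoremeA}[\cite{Yu,CG}]
For a tame quantized cycle, $N[-1]$ is a Lie algebra in the derived category of $X$. Its enveloping algebra is $\mathbb{R}\mathcal{H}om_Y(\cO_X,\cO_X)$, and its Duflo element is $q$.
\end{theoremeA}

We remove the tameness assumption. The Atiyah class of $Y$ makes $\fg=T_Y|_X[-1]$ a Lie algebra, and the splitting decomposes it as $\fh\oplus\fn$, with $\fh=T_X[-1]$ and $\fn=N[-1]$. Let $x$ be the tautological element of $\fn$ with coefficients in $R=\bigoplus_p\Lambda^pN^\vee[p]$.

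\begin{theorem}\label{T2}
The class of any quantized cycle is
\[
q=\det\nolimits_N\left(\pr_{\fn}\circ\frac{e^{\ad x}-1}{\ad x}\Big|_{\fn}\right)^{-1}.
\]
\end{theorem}

The same calculus gives the product on $E_L$, and shows what replaces the Duflo isomorphism.

\begin{theorem}\label{T3}
For any quantized cycle and any line bundle $L$ on it, $E_L$ is isomorphic to $G$ endowed with an explicit Campbell--Hausdorff product. This product depends only on $L$, the splitting and the second formal neighbourhood of $X$. If $X$ is a component of the fixed locus of an involution, it is the exterior product preceded by contraction with a class
\[
e_L\in 1+\bigoplus_{\substack{p,r\ge1\\ p+r\ \mathrm{even}}}\HH^{p+r}(X,\Lambda^pN^\vee\otimes\Lambda^rN^\vee).
\]
\end{theorem}

Several ideas come from Lie theory. The commutativity statement is modelled on the theorem of Lichnerowicz and Duflo \cite{Li,Du79}. The class $e_L$ is the analogue of Rouvi\`ere's $e$-function, and we construct it by his method \cite{Ro}. For symmetric pairs of Lie superalgebras, the analogue of Theorem~\ref{T2} is due to Duflo and Petracci \cite{DP}. Our proof determines $q$ by a differential equation, as Markarian did for the diagonal \cite{Ma}. Alldridge's description of invariant operators on symmetric superspaces \cite{Al} suggested that a counterexample should exist. Our example has no bearing on Duflo's conjecture for ordinary Lie algebras.

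\medskip
The paper is organized as follows.

\smallskip
-- \S\ref{S2} explains how to compute with the Atiyah class as in an ordinary nilpotent Lie algebra.

\smallskip
-- \S\ref{S3} describes the derived self-intersection of a quantized cycle, together with the composition of morphisms.

\smallskip
-- \S\ref{S4} contains the proof of Theorem~\ref{T2}.

\smallskip
-- \S\ref{S5} deals with involutions. It completes the proof of Theorem~\ref{T3}, and proves parts (i) and (ii) of Theorem~\ref{T1}.

\smallskip
-- \S\ref{S6} is devoted to the counterexample.

\section{Lie calculus in the derived category}\label{S2}

\subsection{Atiyah classes}
We work over a field of characteristic zero. For a smooth variety $Z$, we write $\DD(Z)$ for the tensor category of perfect complexes. All functors are derived. We use the following standard facts \cite{Kap,Ma,RW}.
\begin{enumerate}
\item[(a)] The Atiyah classes $T_Z[-1]\otimes F\to F$ make $T_Z[-1]$ a Lie algebra in $\DD(Z)$, and every object $F$ a module over it.
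\item[(b)] Every morphism in $\DD(Z)$ is a morphism of modules. The action on a tensor product is given by the Leibniz rule, and the action on $\cO_Z[k]$ is zero.
\item[(c)] For $f\colon Z'\to Z$, the action of $T_{Z'}[-1]$ on $f^*F$ is the pullback of the action on $F$, composed with $df$.
\end{enumerate}

From now on, $i\colon X\hookrightarrow Y$ is a quantized cycle of codimension $c$, so that $i^*T_Y=T_X\oplus N$. We write $\cO=\cO_X$ and
\[
\fg=i^*T_Y[-1]=\fh\oplus\fn,\qquad \fh=T_X[-1],\qquad \fn=N[-1].
\]
By (a) and (b), $\fg$ is a Lie algebra in $\DD(X)$. It acts on $i^*F$ for every $F$ in $\DD(Y)$, naturally in $F$. By (c), the restriction of this action to $\fh$ is the Atiyah class of $i^*F$ on $X$. Applying (b) to the inclusions of $\fh$ and $\fn$ in $\fg$, we see that $\fh$ is a subalgebra and that $[\fh,\fn]\subset\fn$.

\subsection{Points with values in a test algebra}
\begin{definition}
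A \emph{test algebra} is a commutative algebra $B$ in $\DD(X)$ with a finite multiplicative grading $B=\bigoplus_{k\ge0}B_k$ such that $B_0=\cO$. We put $B_+=\bigoplus_{k>0}B_k$. For an object $M$, we put $M(B)=\Hom(\cO,M\otimes B_+)$. Elements of $\Hom(\cO,B)$ are called \emph{functions}.
\end{definition}

The grading of $B$ is an auxiliary one, and the commutativity constraint is that of $\DD(X)$. Functions form an ordinary commutative ring, which acts on $B$ by multiplication. Similarly,
\[
\fg(B)=\fh(B)\oplus\fn(B)
\]
is an ordinary nilpotent Lie algebra, graded in positive degrees.

If $M$ is a $\fg$-module, then $\fg(B)$ acts on $M\otimes B$ by nilpotent $B$-linear endomorphisms. Hence the group $\exp\fg(B)$ acts as well. The same applies to $\fh(B)$ and any object $M$ of $\DD(X)$. Solving degree by degree shows that every element of $\exp\fg(B)$ is uniquely a product $e^he^z$, with $h\in\fh(B)$ and $z\in\fn(B)$.

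The basic test algebra is the free commutative algebra
\[
R=\mathrm{S}(\fn^\vee)=\bigoplus_{p=0}^cR_p,\qquad R_p=\Lambda^pN^\vee[p].
\]
It carries a tautological point $x\in\fn(R)$. Every $z\in\fn(B)$ is the image of $x$ under a unique algebra morphism $z^*\colon R\to B$.

On $R\otimes R$, we denote by $x$ and $y$ the tautological points of the first and second factors. The usual coproduct of $R$ is $\Delta_0=(x+y)^*$. We define $h\in\fh(R\otimes R)$ and $z\in\fn(R\otimes R)$ by
\begin{equation}\label{bch}
e^xe^y=e^he^z .
\end{equation}
Thus $h=\frac12[x,y]_{\fh}+\cdots$ and $z=x+y+\frac12[x,y]_{\fn}+\cdots$.

\section{Structure of derived self-intersections}\label{S3}

\subsection{The HKR isomorphism}
For $V$ in $\DD(X)$, let $\epsilon_V\colon i^*i_*V\to V$ be the counit. We define
\[
I_V\colon i^*i_*V\xrightarrow{\ e^x\ }i^*i_*V\otimes R\xrightarrow{\ \epsilon_V\otimes\id\ }V\otimes R.
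\]
We abbreviate this to $I_V=\epsilon_Ve^x$.

\begin{lemma}\label{hkr}
The morphism $I_V$ is an isomorphism.
\end{lemma}

\begin{proof}
The statement is local, and $I$ is a morphism of exact functors. So we may assume that $V=\cO$, and that $X$ is defined by a regular sequence $t_1,\dots,t_c$.

Let $K$ be the Koszul complex. Its differential is $\sum t_a\partial_a$, where the $\partial_a$ are the contractions. Computed with the trivial connections, the Atiyah class of $K$ is $\pm\sum\partial_a\otimes dt_a$. The complex $i^*K$ is $\bigoplus_p\Lambda^pN^\vee[p]$ with zero differential, and $\epsilon$ is the projection on the summand $p=0$. Therefore $\epsilon e^x$ is plus or minus the identity on each summand.
\end{proof}

\subsection{Composition of morphisms}
The \emph{symbol} of a morphism $\psi\colon i_*U\to i_*V$ is
\[
s(\psi)=\epsilon_V\circ i^*\psi\circ I_U^{-1}\colon U\otimes R\longrightarrow V.
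\]
By adjunction, $s$ is bijective. With $h$ and $z$ as in \eqref{bch}, we put
\[
\Delta_U=e^h\circ(\id_U\otimes z^*)\colon U\otimes R\longrightarrow U\otimes R\otimes R,
\]
where $h$ acts through the Atiyah class of $U$.

\begin{theorem}\label{comp}
For $\psi\colon i_*U\to i_*V$ and $\phi\colon i_*V\to i_*W$,
\[
s(\phi\circ\psi)=s(\phi)\circ(s(\psi)\otimes\id_R)\circ\Delta_U.
\]
\end{theorem}

\begin{proof}
The morphism $i^*\psi$ is $\fg$-linear, so it commutes with $e^y$. Omitting identity factors, we get
\begin{equation}\label{iter}
\epsilon_W\,i^*\phi\;i^*\psi=s(\phi)\,\epsilon_Ve^y\,i^*\psi=s(\phi)\,\epsilon_V\,i^*\psi\;e^y=s(\phi)\,s(\psi)\,\epsilon_Ue^xe^y.
\end{equation}
The morphism $\epsilon_U$ is $\fh$-linear by (b) and (c). Hence
\[
\epsilon_Ue^xe^y=\epsilon_Ue^he^z=e^h\epsilon_Ue^z=\Delta_U\circ I_U.\qedhere
\]
\end{proof}

\begin{remark}
Let $\sigma$ be the retraction of the first formal neighbourhood defined by the splitting, and let $V$ be a vector bundle. By \cite[\S4.1.3]{Gr15}, the $N^\vee$-component of the Atiyah class of $i_*V$ is, up to sign, the class of
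\[
0\longrightarrow N^\vee\otimes V\longrightarrow\sigma^*V\longrightarrow V\longrightarrow0.
\]
Iterating \eqref{iter} shows that the component of degree $p$ of $I_V$ is adjoint to the antisymmetrized Yoneda product of $p$ such classes, divided by $p!$. So $I_V$ is the generalized HKR isomorphism of \cite{AC,Gr14}, up to sign conventions.
\end{remark}

We identify the part of degree $k$ of $G$ with $\Hom(R,\cO[k])$. For $u,v$ in $G$, we put
\[
m(u,v)=u\circ(v\otimes\id_R)\colon R\otimes R\longrightarrow\cO[\,|u|+|v|\,].
\]
The exterior product is then $uv=m(u,v)\circ\Delta_0$.

\begin{corollary}\label{star}
Let $L$ be a line bundle on $X$, and let $\chi_L\colon\fh\to\cO$ be its Atiyah class. The symbol map identifies $E_L$ with $G$, endowed with the product
\[
u\star v=m(u,v)\circ\Delta_L,\qquad\Delta_L=e^{\chi_L(h)}\cdot z^*.
\]
This product depends only on $L$, the splitting and the second formal neighbourhood of $X$.
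\end{corollary}

\begin{proof}
The formula is Theorem~\ref{comp}, applied to shifts of $L$. It involves $Y$ only through the bracket of $\fg$.

This bracket is the restriction to $X$ of the Atiyah class of $T_Y$. It is therefore read off from the sheaf of differential operators of order at most two from $\cO_Y$ to $\cO_X$, filtered by the order. Such operators vanish on the cube of the ideal of $X$.
\end{proof}

In particular, the local-to-global spectral sequence
\[
\HH^q(X,\Lambda^pN)\Longrightarrow E_L^{p+q}
\]
degenerates, and $G$ is the graded algebra associated with the resulting filtration.

\section{The quantized cycle class}\label{S4}

\subsection{Definition}
Let $\omega=i^!\cO_Y=\det N[-c]$, and let $\delta\colon i_*\omega\to\cO_Y$ be the trace morphism of Grothendieck duality. Since $\omega\otimes R_c=\cO$, the projection on the top component defines a morphism
\[
\textstyle\int\colon\omega\otimes R\longrightarrow\cO.
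\]
The pairings $R_p\otimes R_{c-p}\to R_c$ are perfect. Hence there is a unique function $q\in\Hom(\cO,R)$ such that
\begin{equation}\label{defq}
i^*\delta\circ I_\omega^{-1}={\textstyle\int}\circ\,q .
\end{equation}
The Koszul complex shows that its constant term is $\pm1$. We fix the sign of $\delta$ so that it is $1$.

Equivalently, $I$ induces by adjunction a dual HKR isomorphism $i^!i_*\cO\simeq R^\vee$, and $q$ is the composition
\[
\omega=i^!\cO_Y\longrightarrow i^!i_*\cO\simeq R^\vee\simeq\omega\otimes R.
\]
This is the quantized cycle class. Changing the sign convention for the Atiyah class multiplies its component of degree $p$ by $(-1)^p$.

\subsection{Proof of Theorem \ref{T2}}
We consider two $R$-linear endomorphisms of $\fn\otimes R$:
\[
P=\pr_\fn\circ\frac{e^{\ad x}-1}{\ad x}\Big|_{\fn},\qquad Q=\pr_\fn\circ\, e^{\ad x}\big|_{\fn}.
\]
Both are unipotent. We write $\Tr$ for the $R$-linear categorical trace on $\fn\otimes R$. Because of the shift, it is minus the trace on $N$. In particular $\Tr(\id)=-c$, and the formula to be proved is
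\[
q=\exp\Tr\log P.
\]
Let $\mathsf e$ be the Euler derivation of $R$, which is multiplication by $p$ on $R_p$. We first compute the action of $\fn$ in the coordinates provided by $I_\omega$.

\begin{lemma}\label{action}
Under $I_\omega$, the action $\rho\colon\fn\otimes\omega\otimes R\to\omega\otimes R$ is a first-order operator
\[
\rho(w)=f(w)+\partial_{v(w)},\qquad v=P^{-1}Q .
\]
Here $f\colon\fn\otimes R\to R$ is $R$-linear, and $\partial_{v(w)}$ is the derivation of $R$ sending $x$ to $v(w)$. Moreover $f(x)=0$ and $v(x)=x$.
\end{lemma}

\begin{proof}
Take the test algebra $R\otimes(\cO\oplus\fn^\vee)$, in which $\fn^\vee$ has square zero. Let $w$ be the tautological point of the second factor. We can write
\[
e^xe^w=e^{h(w)}e^{x+v(w)},
\]
where $h(w)$ and $v(w)$ are linear in $w$, with values in $\fh$ and $\fn$ respectively. The formula for the differential of the exponential map gives
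\begin{equation}\label{diff}
e^{\ad x}w=h(w)+\frac{e^{\ad x}-1}{\ad x}\,v(w).
\end{equation}
Projecting on $\fn$, we find $Q=Pv$. Since $Px=Qx=x$, we have $v(x)=x$, and then \eqref{diff} gives $h(x)=0$.

As in the proof of Theorem~\ref{comp},
\[
I_\omega\circ e^w=\epsilon_\omega e^xe^w=e^{h(w)}\circ(x+v(w))^*\circ I_\omega.
\]
The part that is linear in $w$ is the stated formula, with $f(w)=\chi_\omega(h(w))$.
\end{proof}

Let $\Theta$ be the endomorphism
\[
\omega\otimes R\xrightarrow{\ x\,\cdot\ }\fn\otimes\omega\otimes R\xrightarrow{\ \rho\ }\omega\otimes R,
\]
where the first arrow is multiplication by the tautological point. We expand it by the Leibniz rule. The derivation in $\rho$ can act on the factor $x$ that has just been inserted, and this contributes $\Tr(v)$. The remaining terms are $f(x)+\partial_{v(x)}=\mathsf e$. Thus
\[
\Theta=\Tr(v)+\mathsf e .
\]

The morphism $i^*\delta$ is $\fg$-linear, and $\fg$ acts trivially on its target $i^*\cO_Y$. By \eqref{defq}, it follows that $\int\circ\,q\circ\Theta=0$. On the other hand, $\int\circ\,\mathsf e=c\int$ and $q\circ\mathsf e=\mathsf e\circ q-\mathsf e(q)$. Therefore
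\[
{\textstyle\int}\circ\big(q\Tr(v)+cq-\mathsf e(q)\big)=0.
\]
Since the pairing defined by $\int$ is perfect, this means that
\[
\mathsf e(q)=q\,\Tr(v-\id).
\]
Now $\mathsf e$ multiplies $(\ad x)^k$ by $k$, so $\mathsf e(P)=Q-P$. By cyclicity of the trace,
\[
\Tr(v-\id)=\Tr\big(P^{-1}\mathsf e(P)\big)=\mathsf e(\Tr\log P).
\]
The function $q\exp(-\Tr\log P)$ is therefore killed by $\mathsf e$. It is thus equal to its constant term, which is $1$. \qed

\begin{remark}
If $\fn$ is a subalgebra, Theorem~\ref{T2} gives its Duflo element. This is the case for the diagonal split by a projection, where one recovers the Todd class. If $[\fn,\fn]\subset\fh$, the formula becomes $q=\det_N(\ad x/\sinh\ad x)$.
\end{remark}

\section{Fixed loci of involutions}\label{S5}

In this section, $X$ is a connected component of the fixed locus of an involution $\vartheta$ of $Y$. It is smooth, and the eigenspaces of $d\vartheta$ make it a quantized cycle. The involution acts on $\fg$ by a Lie algebra automorphism, which is $1$ on $\fh$ and $-1$ on $\fn$. Hence $[\fn,\fn]\subset\fh$.

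\subsection{Commutativity}
\begin{proposition}\label{comm}
Assume that $Y$ is a complex projective variety and that $L^2\simeq\det N$. Then $E_L$ is graded commutative.
\end{proposition}

\begin{proof}
Put $F=i_*L$. Grothendieck duality gives
\[
F^\vee\simeq i_*(L^{-1}\otimes\det N)[-c]\simeq F[-c],
\]
and we have $\vartheta^*F\simeq F$. Transposition followed by $\vartheta^*$ therefore defines a graded anti-automorphism $\tau$ of $E_L$. By biduality, $\tau^2$ is conjugation by an automorphism of $F$. Such an automorphism is a scalar, so $\tau^2=\id$.

Both operations are defined on $\mathbb R\mathcal Hom(F,F)$, so they act on the local-to-global spectral sequence. Locally, $F$ is resolved by a Koszul complex $K$, and its self-duality is the product of $K$ followed by the projection on the top degree. The contractions $\partial_a$ are derivations of $K$, so they are skew-adjoint for this pairing. Their classes form a basis of $\mathcal Ext^1(F,F)=N$.

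Thus transposition acts by $-1$ on $N$, and so does $\vartheta^*$. Both act trivially on $\mathcal Ext^0(F,F)=\cO$. It follows that $\tau$ acts trivially on the graded commutative algebra $\mathcal Ext^*(F,F)=\Lambda N$, hence on the associated graded algebra of $E_L$.

So $\tau$ is unipotent and of finite order. It is therefore the identity, and the identity is an anti-automorphism only for a graded commutative algebra.
\end{proof}

\subsection{Reduction to constant coefficients}
Let $B=R\otimes R$. For $A\in\fh(B)$, let $\xi_A$ be the derivation of $B$ that sends $(x,y)$ to $([A,x],0)$. Let $\xi'_A$ be the derivation that sends $(x,y)$ to $(0,[A,y])$.

\begin{lemma}\label{div}
There are functions $d_A$ and $d'_A$ such that, for all $u,v$ in $G$,
\[
m(u,v)\circ(\xi_A-d_A)=m(u,v)\circ(\xi'_A-d'_A)=0 .
\]
The maps $A\mapsto d_A$ and $A\mapsto d'_A$ are linear and preserve the bidegree in $(x,y)$.
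\end{lemma}

\begin{proof}
Let $\rho_1\colon\fh\otimes B\to B$ be the action of $\fh$ on the first factor $R$. By (b), it is an action by derivations. The morphism $v\colon R\to\cO[\,|v|\,]$ is $\fh$-linear with trivial target, so $m(u,v)\circ\rho_1=0$.

By the Leibniz rule, the composition
\[
B\xrightarrow{\ A\,\cdot\ }\fh\otimes B\xrightarrow{\ \rho_1\ }B
\]
equals $d_A-\xi_A$, where $d_A=\rho_1\circ A$. The minus sign appears because $\fh$ acts on $\fn^\vee$ by the dual of the adjoint action. The second factor is treated in the same way.
\end{proof}

\begin{proposition}\label{efun}
For any line bundle $L$ on $X$, there is a function $e_L\in\Hom(\cO,B)$ such that
\[
u\star v=m(u,v)\circ e_L\circ\Delta_0\qquad\text{for all }u,v\in G.
\]
All the components of $e_L-1$ have even total degree, and positive degree in both $x$ and $y$.
\end{proposition}

\begin{proof}
Applying the involution to \eqref{bch} gives $e^{-x}e^{-y}=e^he^{-z}$, whence
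\[
e^{2z}=e^ye^{2x}e^y.
\]
So $z$ is a Lie series in $x$ and $y$ with terms of odd degree only. Similarly, $h$ has terms of even degree only, and it vanishes when $x=0$ or $y=0$.

Call a function \emph{normalized} if it has the properties required of $e_L$. For instance, $e^{\chi_L(h)}$ is normalized. We prove by induction on the odd integer $k\ge3$ that we can write
\begin{equation}\label{ind}
u\star v=m(u,v)\circ F\circ w^*\qquad\text{for all }u,v,
\end{equation}
where $F$ is normalized and $w$ is an odd Lie series that agrees with $x+y$ in degrees less than $k$. For $k=3$, this is Corollary~\ref{star}.

Assume that \eqref{ind} holds for $k$. The term of degree $k$ of $w$ can be written as $-[A,x]-[A',y]$, where $A$ and $A'$ are Lie polynomials of degree $k-1$. This degree is even and at least two. So $A$ and $A'$ lie in $\fh(B)$, and they have positive degree in both variables. Put
\[
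\xi=\xi_A+\xi'_{A'},\qquad d=d_A+d'_{A'}.
\]
The operator $\xi-d$ is nilpotent, and Lemma~\ref{div} gives
\[
m(u,v)=m(u,v)\circ\exp(\xi-d).
\]
Since $\xi$ is a derivation, $\exp(\xi-d)=j\circ\exp(\xi)$, where $j=\exp(\xi-d)(1)$ is a normalized function.

Hence \eqref{ind} remains true if $F$ is replaced by $j\cdot e^\xi(F)$ and $w$ by $e^\xi(w)$. The first is normalized. The second is an odd Lie series that agrees with $x+y$ in degrees less than $k+2$. This completes the induction. As $B$ vanishes in degrees greater than $2c$, we eventually reach $w=x+y$.
\end{proof}

The functions of bidegree $(p,r)$ on $B$ form the space $\HH^{p+r}(X,\Lambda^pN^\vee\otimes\Lambda^rN^\vee)$. Thus Corollary~\ref{star} and Proposition~\ref{efun} prove Theorem~\ref{T3}.

\subsection{Small dimension or codimension}
Part (i) of Theorem~\ref{T1} is Proposition~\ref{comm}. We now prove part (ii).

If $d\le3$ or $c\le1$, every function of degree at least four on $B$ is zero. Hence $e_L=1+e_2$, with $e_2$ of bidegree $(1,1)$. Write $e_2=e^++e^-$, where $e^+$ is invariant and $e^-$ is anti-invariant under the exchange of the two factors of $B$. Since $\Delta_0$ is cocommutative,
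\[
u\star v-(-1)^{|u||v|}\,v\star u=2\,m(u,v)\circ e^-\circ\Delta_0 .
\]
The left-hand side vanishes by Proposition~\ref{comm}. So we may replace $e_2$ by $e^+$ without changing the product.

By polarization, there is a function $b\in\Hom(\cO,R_2)=\HH^2(X,\Lambda^2N^\vee)$ such that
\[
e^+=\Delta_0(b)-b\otimes1-1\otimes b.
\]
Define a linear automorphism $\Phi$ of $G$ by $\Phi(u)=u\circ(1+b)$. Since functions of degree at least four vanish,
\begin{align*}
\Phi(u)\star\Phi(v)&=m(u,v)\circ(1+b\otimes1)(1+1\otimes b)(1+e^+)\circ\Delta_0\\
&=m(u,v)\circ(1+\Delta_0(b))\circ\Delta_0\\
&=\Phi(uv).
\end{align*}
Thus $\Phi$ is an isomorphism of graded algebras from $G$ to $E_L$. \qed

\section{Failure of the Duflo isomorphism}\label{S6}

\subsection{A fourfold in a generalized Kummer sixfold}
Let $A$ be a complex abelian surface. Let $Y\subset A^{[4]}$ be the fibre over $0$ of the summation map. By \cite{Be}, $Y$ is an irreducible holomorphic symplectic sixfold. We denote its symplectic form by $\sigma$, so that $\HH^2(Y,\cO_Y)=\CC\bar\sigma$.

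The automorphism $-1$ of $A$ induces an involution $\vartheta$ of $Y$ that preserves $\sigma$. Its fixed locus is studied in \cite{KMO,Fl}. We check directly the few facts that we need.

Let $U\subset A^2$ be the set of pairs $(a_1,a_2)$ such that the four points $\pm a_1,\pm a_2$ are distinct. The complement of $U$ has codimension two. The group $W$ of signed permutations acts freely on $U$, and the map
\[
(a_1,a_2)\longmapsto\{a_1,-a_1,a_2,-a_2\}
\]
identifies $U/W$ with an open subset of the fixed locus of $\vartheta$. Let $X$ be the connected component that contains it. Then $d=4$ and $c=2$.

The two eigenspaces of $d\vartheta$ are $\sigma$-orthogonal, so $\sigma$ is nondegenerate on both $T_X$ and $N$. In particular, $K_X$ and $\det N$ are trivial, and $\bar\sigma^2|_X\ne0$.

\begin{lemma}\label{coh}
We have $\HH^*(X,\cO)=\CC[\bar\sigma]/(\bar\sigma^3)$ and $\HH^0(X,N)=0$.
\end{lemma}

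\begin{proof}
A holomorphic form on $X$ pulls back to a $W$-invariant form on $U$, which extends to $A^2$ by Hartogs' theorem. The spaces of $W$-invariant forms of degrees $0,\dots,4$ on $A^2$ have dimensions $1,0,1,0,1$. The powers of $\sigma$ attain these bounds, and the first assertion follows by Hodge symmetry.

At the point $\{a_1,-a_1,a_2,-a_2\}$, the anti-invariant tangent vectors of $Y$ are the vectors $(v,v,-v,-v)$ with $v\in T_0A$. So the pullback of $N$ to $U$ is the trivial bundle with fibre $T_0A$, on which the exchange of $a_1$ and $a_2$ acts by $-1$. Its sections are constant, and no nonzero constant is $W$-invariant.
\end{proof}

\subsection{The Yoneda algebra}
We take $L=\cO$ and write $E=E_L$. The involution splits $E$ as $E_+\oplus E_-$, and it acts by $(-1)^p$ on the graded piece $\HH^q(X,\Lambda^pN)$. By Corollary~\ref{star} and Lemma~\ref{coh},
\[
E^1=0,\qquad\dim E^2_+=2,\qquad E^2_-\simeq\HH^1(X,N),\qquad E^6=E^6_+\simeq\CC.
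\]

Choose a trivialization of $\det N$. The trace and restriction morphisms
\[
\delta\colon i_*\cO\longrightarrow\cO_Y[2],\qquad\pi\colon\cO_Y\longrightarrow i_*\cO
\]
can be composed in either order. We put
\[
a=\pi\circ\delta\in E^2,\qquad t=\delta\circ\pi\in\HH^2(Y,\cO_Y).
\]
We also denote by $t$ the corresponding central element of $E^2$, which is the restriction of $t$ to $X$. By \eqref{defq}, this restriction is the top component of the quantized cycle class.

\begin{proposition}\label{rel}
The elements $a$ and $t$ form a basis of $E^2_+$, and $t^2a$ generates $E^6$. Moreover,
\[
t^3=0,\qquad a^2=ta,\qquad an=na=0\quad\text{for all }n\in E^2_-.
\]
\end{proposition}

\begin{proof}
The morphism $\delta$ generates $\Ext^2_Y(i_*\cO,\cO_Y)=\HH^0(X,\det N)$. Composition with $\pi$ maps this line to $\HH^2(Y,\cO_Y)$. As $K_Y$ is trivial, the Serre dual of this map is the restriction
\[
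\HH^4(Y,\cO_Y)\longrightarrow\HH^4(X,\cO),
\]
which is nonzero because $\bar\sigma^2|_X\ne0$. Hence $t$ is a nonzero multiple of $\bar\sigma$. On $X$, we thus have $t^2\ne0$ and $t^3=0$.

The involution acts trivially on
\[
\Ext^*_Y(\cO_Y,i_*\cO)=\HH^*(X,\cO)\quad\text{and}\quad\Ext^*_Y(i_*\cO,\cO_Y)=\HH^{*-2}(X,\det N),
\]
in the second case because $N$ has even rank. Hence $a$ and $t$ are invariant. For the same reason, $n\circ\pi=0$ and $\delta\circ n=0$ for every $n\in E^2_-$. This gives $na=an=0$.

The map $\mathcal Ext^2(i_*\cO,\cO_Y)\to\mathcal Ext^2(i_*\cO,i_*\cO)$ induced by $\pi$ is an isomorphism. So the leading term of $a$ generates $\HH^0(X,\Lambda^2N)$. It follows that $a$ and $t$ are independent, and that the leading term of $t^2a$ generates $\HH^4(X,\Lambda^2N)$.

Finally, $a^2=\pi\circ(\delta\circ\pi)\circ\delta=ta$.
\end{proof}

\begin{remark}
The subalgebra generated by $t$ and $a$ is the cohomology ring of the blow-up of $\PP^3$ at a point. Its associated graded algebra is the cohomology ring of $\PP^2\times\PP^1$.
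\end{remark}

\subsection{Proof of Theorem \ref{T1}(iii)}
Let $S$ be a graded commutative algebra with $\dim S^6=1$. Consider the following property, which is invariant under graded isomorphisms:
\begin{itemize}
\item[$(*)$] There is an element $u\in S^2$ such that $u^2=0$, and such that the quadratic form $v\mapsto uv^2$ on $S^2$ has rank exactly one.
\end{itemize}

The algebra $G$ satisfies $(*)$. Indeed, let $u$ be a generator of $\HH^0(X,\Lambda^2N)$. Then $u^2=0$. If $\beta t$ is the component of $v$ in $\HH^2(X,\cO)$, then $uv^2=\beta^2t^2u$.

Let us show that $E$, which is graded commutative by Proposition~\ref{comm}, does not satisfy $(*)$. Define a symmetric bilinear form $\langle\ ,\ \rangle$ on $E^2_-$ by
\[
t\,n\,n'=\langle n,n'\rangle\,t^2a.
\]
Since $E^6_-=0$, a product of three elements of $E^2_\pm$ vanishes when an odd number of them are anti-invariant.

Let $u=\alpha a+\beta t+n$, with $n\in E_-^2$, and assume that $u^2=0$. We multiply $u^2$ by $a$, by $t$ and by $n$. Proposition~\ref{rel} gives, in this order,
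\[
(\alpha+\beta)^2=0,\qquad\alpha^2+2\alpha\beta+\langle n,n\rangle=0,\qquad2\beta\langle n,n\rangle=0.
\]
The first two equations give $\alpha=-\beta$ and $\langle n,n\rangle=\beta^2$. The third one then gives $\beta=0$. Hence $u=n$.

For $v=\alpha'a+\beta't+n'$, we now have
\[
uv^2=2\beta'\langle n,n'\rangle\,t^2a.
\]
This quadratic form is either zero or a product of two independent linear forms. Its rank is $0$ or $2$, so $(*)$ fails. Therefore $E$ and $G$ are not isomorphic.

It remains to treat general $d\ge4$ and $c\ge2$. Choose a linear involution of $\PP^{c-2}$ with an isolated fixed point $o$, and let the involution act trivially on $\PP^{d-4}$. Then
\[
X\times\PP^{d-4}\times\{o\}\subset Y\times\PP^{d-4}\times\PP^{c-2}
\]
is a component of the fixed locus. It has dimension $d$ and codimension $c$, and its normal bundle has trivial determinant. By the K\"unneth formula, the two algebras attached to it are
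\[
E\otimes\Lambda\CC^{c-2}\qquad\text{and}\qquad G\otimes\Lambda\CC^{c-2}.
\]
Since $E^1=G^1=0$, their quotients by the ideals generated in degree one are $E$ and $G$. Hence they are not isomorphic. \qed

\begin{corollary}
The second formal neighbourhood in Theorem~\ref{T3} cannot be replaced by the first one, even for fixed loci of involutions with commutative Yoneda algebra.
\end{corollary}

\begin{proof}
The Kummer example has the same first formal neighbourhood as the zero section of $N$ in its projective completion, since both neighbourhoods are split. For the zero section, the action of the homotheties forces $[\fn,\fn]=0$. Then $h=0$ and $z=x+y$, so its Yoneda algebra is $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~Alldridge, \emph{The Harish-Chandra isomorphism for reductive symmetric superpairs}, Transform. Groups 17 (2012).

\bibitem{AC} D.~Arinkin and A.~C\u{a}ld\u{a}raru, \emph{When is the self-intersection of a subvariety a fibration?}, Adv. Math. 231 (2012).

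\bibitem{Be} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem{CCT} D.~Calaque, A.~C\u{a}ld\u{a}raru and J.~Tu, \emph{On the Lie algebroid of a derived self-intersection}, Adv. Math. 262 (2014).

\bibitem{CG} D.~Calaque and J.~Grivaux, \emph{The Ext algebra of a quantized cycle}, J. \'Ec. polytech. Math. 6 (2019).

\bibitem{CV} D.~Calaque and M.~Van den Bergh, \emph{Hochschild cohomology and Atiyah classes}, Adv. Math. 224 (2010).

\bibitem{Du79} M.~Duflo, \emph{Op\'erateurs diff\'erentiels invariants sur un espace sym\'etrique}, C. R. Acad. Sci. Paris 289 (1979).

\bibitem{Du86} M.~Duflo, in \emph{Open problems in representation theory of Lie groups} (T.~Oshima, ed.), Katata, 1986.

\bibitem{DP} M.~Duflo and E.~Petracci, \emph{Symmetric pairs and Gorelik elements}, J. Algebra 313 (2007).

\bibitem{Fl} S.~Floccari, \emph{Sixfolds of generalized Kummer type and K3 surfaces}, Compos. Math. 160 (2024).

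\bibitem{Gr12} J.~Grivaux, \emph{On a conjecture of Kashiwara relating Chern and Euler classes of $\cO$-modules}, J. Differential Geom. 90 (2012).

\bibitem{Gr14} J.~Grivaux, \emph{The Hochschild--Kostant--Rosenberg isomorphism for quantized analytic cycles}, Int. Math. Res. Not. (2014), no.~4.

\bibitem{Gr15} J.~Grivaux, \emph{Derived geometry of the first formal neighbourhood of a smooth analytic cycle}, arXiv preprint, 2015.

\bibitem{KMO} L.~Kamenova, G.~Mongardi and A.~Oblomkov, \emph{Symplectic involutions of $K3^{[n]}$ type and Kummer $n$ type manifolds}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem{Kap} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Deformation quantization modules}, Ast\'erisque 345 (2012).

\bibitem{Ko} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).

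\bibitem{Li} A.~Lichnerowicz, \emph{Op\'erateurs diff\'erentiels invariants sur un espace homog\`ene}, Ann. Sci. \'Ecole Norm. Sup. 81 (1964).

\bibitem{Ma} N.~Markarian, \emph{The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem}, J. Lond. Math. Soc. 79 (2009).

\bibitem{Ra} A.~Ramadoss, \emph{The relative Riemann--Roch theorem from Hochschild homology}, New York J. Math. 14 (2008).

\bibitem{RW} J.~Roberts and S.~Willerton, \emph{On the Rozansky--Witten weight systems}, Algebr. Geom. Topol. 10 (2010).

\bibitem{Ro} F.~Rouvi\`ere, \emph{Symmetric spaces and the Kashiwara--Vergne method}, Lecture Notes in Math. 2115, Springer, 2014.

\bibitem{Yu} S.~Yu, \emph{Todd class via homotopy perturbation theory}, Adv. Math. 352 (2019).

\end{thebibliography}
\end{document}
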